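\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,stmaryrd,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CCC}{\mathscr{C}}
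\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Ord}{\mathsf{Ord}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\rk}{\operatorname{rank}}

\title[Admissible affine coinvariants via Weyl modules]{Local Freeness of Admissible Affine Coinvariants in Genus Zero via Weyl Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alekseev and Liu proved that ordinary modules over a simple affine vertex operator algebra $L_k(\g)$ of admissible level define globally generated vector bundles of coinvariants on $\Mbar_{0,n}$. We give a short proof of this theorem, for all $\g$ and all admissible $k$, that uses neither the Zhu algebra nor the mode transition algebra. We factorize at a node through Weyl modules, which is possible at every non-critical level. Rationality of correlation functions and Arakawa's complete reducibility theorem allow us to replace the Weyl modules by their simple quotients, and classical sewing then applies. The same proof works at collapsing levels.
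\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A vertex operator algebra (VOA) and $n$ of its modules determine a sheaf of coinvariants on the moduli space of stable $n$-pointed curves~\cite{DGT21,DGT24}. Over smooth curves this sheaf has a projectively flat connection, so it is locally free there as soon as it is coherent. The difficulty lies on the boundary, where the dimension of the fibers could jump. Such jumps were ruled out for affine Lie algebras at integrable levels in~\cite{TUY89}, and for rational $C_2$-cofinite VOAs in~\cite{DGT24}.

Neither result covers the simple affine VOA $L_k(\g)$ at a non-integral admissible level. In genus zero, Damiolini and Gibney~\cite{DG23} showed that its ordinary modules give coherent, globally generated sheaves. Alekseev and Liu~\cite{AL26a} then proved local freeness along the boundary, and so obtained the following theorem. The purpose of this paper is to prove it more simply.

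\begin{thmalph}[Theorem~\ref{thm:main}]\label{thm:A}
Fix a complex simple Lie algebra $\g$, an admissible level $k$, and modules $M^1,\dots,M^n$, $n\geq3$, in the category $\OO_{k,\Ord}$ of ordinary $L_k(\g)$-modules. Then $\VV_{0,n}(L_k(\g),M^\bullet)$ is a coherent, locally free, globally generated sheaf on $\Mbar_{0,n}$. Its dual, the sheaf of conformal blocks, is therefore a vector bundle as well.
\end{thmalph}

We know of two earlier proofs. Both rest on the factorization and smoothing theory of Damiolini, Gibney and Krashen~\cite{DGK25}, which inserts the mode transition algebra at a node. The proof in~\cite{AL26a} uses the decomposition of the Zhu algebra of $L_k(\g)$ due to Arakawa and van Ekeren~\cite{AvE23}. It discards the infinite-dimensional factors by a vanishing theorem and constructs partial strong identity elements for the others. The sequel~\cite{AL26b} constructs strong identity elements for all factors by means of Harish-Chandra bimodules. Together with~\cite{DG23,DGK25} this yields Theorem~\ref{thm:A} again, and it also reaches genus one.

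None of these tools is needed here, and we quote no factorization or sewing theorem. Apart from the construction of the sheaf and textbook facts, our one input is Arakawa's complete reducibility theorem~\cite{Ara16}, which both earlier proofs also use.

\subsection{Outline of the proof}

We work with the Lie algebra of $\g$-valued functions on the punctured curve, and we allow modules over the universal affine VOA $V^k(\g)$. The coinvariants $\WW$ of this Lie algebra surject onto the VOA coinvariants $\VV$, and the two agree on smooth curves. It is therefore enough to bound the dimension of $\WW$ on nodal curves from above.

\textbf{Coherence.} Partial fractions show that $\WW$ is generated by the bottom degrees of the modules (Lemma~\ref{lm:generation}). Its dimension has the same value $r$ on all smooth curves (Lemma~\ref{lm:smooth}).

\textbf{Factorization.} Each side of a node gives a finite-dimensional $\g$-module. Decomposing these two modules expresses any invariant functional through functionals with Weyl modules $V^k(\la)$ and $V^k(\la^*)$ at the node (Proposition~\ref{prop:factorization}). Non-ordinary modules never appear.

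\textbf{Smoothing.} Weyl modules need not be dual to each other, so they cannot be sewn directly. However, a field from the maximal ideal of $V^k(\g)$ has rational correlation functions. If it vanishes at one marked point, these functions vanish identically (Proposition~\ref{prop:descent}). By Arakawa's theorem the two Weyl modules may then be replaced by their simple quotients, which are dual. Sewing them gives the bound $r$ on curves with one node (Theorem~\ref{thm:smoothing}), and induction gives it on all curves.

The individual techniques are classical. The scheme of factorization followed by sewing is that of Tsuchiya, Ueno and Yamada~\cite{TUY89}; see also~\cite{Loo13}. Coinvariants of induced modules are treated as in~\cite{KL93,Bea96}. Feigin and Malikov~\cite{FM95} studied coinvariants of Weyl modules and admissible modules for $\widehat{\mathfrak{sl}}_2$ at rational levels, and a tensor-categorical relative of Proposition~\ref{prop:descent} appears in work of McRae and Yang~\cite{MY23}. Our contribution is the observation that these techniques suffice for Theorem~\ref{thm:A} if one factorizes over $V^k(\g)$ and passes to $L_k(\g)$ only afterwards.

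\subsection{Consequences}

The proof shows that $\WW=\VV$ over the boundary too, and it recovers the recursion for ranks found in~\cite{AL26a}. Since admissibility enters only through Corollary~\ref{cor:arakawa}, the theorem extends to some non-admissible levels, for example to $L_{-1}(\mathfrak{sl}_N)$ with $N\geq 3$. See Section~\ref{sec:discussion}.

\tableofcontents

\section{Preliminaries}\label{sec:prelim}

This section fixes notation and states the results that we quote. General references are~\cite{LL04,FBZ04}.

\subsection{Affine VOAs}\label{subsec:affine}

Throughout, $\g$ is a complex simple Lie algebra with its normalized invariant form, and $k\neq-h^\vee$. The affine Lie algebra $\hat\g=\g\ot\C(\!(t)\!)\oplus\C K$ has central element $K$ and bracket
\[
[x\ot f,y\ot g]=[x,y]\ot fg+(x,y)\Res(g\,df)\,K .
\]
Write $x(m)=x\ot t^m$. For a dominant integral weight $\la\in P_+$, let $L(\la)$ be the simple $\g$-module of highest weight $\la$, and define $\la^*$ by $L(\la^*)\cong L(\la)^*$. The \textbf{Weyl module} $V^k(\la)$ is the $\hat\g$-module induced from $L(\la)$, on which $\g\lb t\rb$ acts by evaluation at $0$ and $K$ acts by $k$. It has a unique simple quotient $\hat L_k(\la)$.

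In this paper a \textbf{highest-weight module} means a quotient $W$ of some $V^k(\la)$ with $\la\in P_+$. It has a grading $W=\bigoplus_{d\geq0}W(d)$ with finite-dimensional pieces, for which $x(m)$ has degree $-m$. It is a module over the VOA $V^k(\g)=V^k(0)$, and on it
\begin{gather}
[L(-1),x\ot f]=-x\ot f', \label{eq:translation}\\
Y(x(-m)a,t)=\sum_{l\geq0}\binom{-m}{l}\Big((-t)^l\,x(-m-l)\,Y(a,t)-(-t)^{-m-l}\,Y(a,t)\,x(l)\Big)\label{eq:iterate}
\end{gather}
for $a\in V^k(\g)$ and $m\geq1$. The group $\Aut\OO$ of changes of the formal coordinate $t$ acts on $W$, by exponentiating the degree operator and the Virasoro operators $L(m)$, $m\geq1$. This action fixes $W(0)$ pointwise and is compatible with substitution in $\hat\g$.

Give the graded dual of $\hat L_k(\la)$ the action $\langle x(m)u',u\rangle=-\langle u',x(-m)u\rangle$. It is simple of level $k$ with bottom degree $L(\la)^*$, so we identify it with $\hat L_k(\la^*)$. Let $\gamma_d\in\hat L_k(\la)(d)\ot\hat L_k(\la^*)(d)$ correspond to the identity map, with $\gamma_d=0$ for $d<0$. The definition of the dual action says that $(x(m)\ot1)\gamma_d=-(1\ot x(-m))\gamma_{d-m}$. Hence the series $\gamma=\sum_{d\geq0}\gamma_d\,\eps^d$ satisfies
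\begin{equation}\label{eq:gamma}
(x(m)\ot1)\gamma=-\eps^m(1\ot x(-m))\gamma,\qquad x\in\g,\ m\in\Z.
\end{equation}
Replacing $m$ by $-m$ gives the same identity with the two factors exchanged.

Let $N_k$ be the maximal proper ideal of $V^k(\g)$, so that $L_k(\g)=V^k(\g)/N_k=\hat L_k(0)$. For a highest-weight module $W$, let $N_kW$ be the span of the coefficients of the series $Y(a,t)u$ with $a\in N_k$ and $u\in W$. It is a submodule by the commutator formula, and $W/N_kW$ is an $L_k(\g)$-module.

The level $k$ is \textbf{admissible} if $k+h^\vee=p/q$ for coprime positive integers $p,q$, where $p\geq h^\vee$ if $q$ is prime to the lacing number of $\g$, and $p$ is at least the Coxeter number otherwise.

\begin{theorem}[{\cite[Main Theorem]{Ara16}}]\label{thm:arakawa}
If $k$ is admissible, then every $L_k(\g)$-module that lies in the category $\OO$ of $\hat\g$ is completely reducible.
\end{theorem}

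The category $\OO_{k,\Ord}$ consists of the finitely generated ordinary $L_k(\g)$-modules in the category $\OO$. By Theorem~\ref{thm:arakawa}, its objects are finite direct sums of modules $\hat L_k(\la)$ with $\la\in P_+$. Beyond this, we use the theorem only in the following form.

\begin{corollary}\label{cor:arakawa}
If $k$ is admissible and $\la\in P_+$, then $V^k(\la)/N_kV^k(\la)$ is either zero or $\hat L_k(\la)$.
\end{corollary}

\begin{proof}
This quotient is completely reducible. If it is nonzero, it is also indecomposable, being generated by a highest-weight vector.
\end{proof}

\subsection{Sheaves of coinvariants}\label{subsec:sheaves}

\begin{definition}
A \textbf{marked curve} is a connected projective nodal curve $C$ of arithmetic genus zero, that is, a tree of projective lines, together with distinct smooth points $P_i$ and formal coordinates $t_i$ at them. We require at least one $P_i$ on each component, but we do not require stability. A \textbf{marked family} is a flat projective family $\CCC$ of marked curves over a smooth irreducible affine variety $S=\operatorname{Spec}R$.
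\end{definition}

In a marked family the complement $\CCC\setminus P_\bullet$ of the sections is affine. Let $V=L_k(\g)$ with $k$ rational, let $M^1,\dots,M^n$ be simple ordinary $V$-modules, and put $M^\bullet=\bigotimes_iM^i$. The sheaf $\VV=\VV_{0,n}(V,M^\bullet)$ is constructed in~\cite[Sections 3, 4 and 8]{DGT24}; see also~\cite[Sections 2.7 and 3]{DG23}. It extends additively to direct sums of simple modules. We recall the three features of the construction that we need.

\begin{enumerate}
\item[(V1)] \emph{Local description.} \'Etale locally on $\Mbar_{0,n}$, one makes the universal curve into a marked family by adding sections and choosing coordinates. One attaches $V$ to each new section. If $M=M^\bullet\ot V\ot\dots\ot V$ is the resulting tensor product, then $\VV|_S$ is the module of coinvariants of $M\ot R$ under the chiral Lie algebra $\LL_{\CCC\setminus P_\bullet}(V)$. Different choices are identified through the maps $v\mapsto v\ot\vac$ and the action of $\Aut\OO$. In particular, each vector of $M^\bullet(0)=\bigotimes_iM^i(0)$ defines a global section of $\VV$.

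\item[(V2)] \emph{Currents.} For $x\in\g$ and a regular function $f$ on $\CCC\setminus P_\bullet$, the chiral Lie algebra has an element $x(-1)\vac\ot f$. It acts at $P_i$ as the Laurent expansion of $x\ot f$ in $t_i$.

\item[(V3)] \emph{Smooth curves.} On a smooth marked curve, each element of the chiral Lie algebra is represented by a section $\sigma$ of $\mathscr V_C\ot\omega_C$ over $C\setminus P_\bullet$, where $\mathscr V_C$ is the vertex algebra bundle. In a coordinate $t$, such a section is a finite sum $\sum_a a\ot g_a(t)\,dt$ with $a\in V$. It acts at $P_i$ by the residue of the form $\sum_a g_a(t_i)Y(a,t_i)\,dt_i$. This form is independent of the coordinate, up to the action of $\Aut\OO$ on the module~\cite[Sections 6.5 and 7.3]{FBZ04}.
\end{enumerate}

\section{Coinvariants of highest-weight modules}\label{sec:coinvariants}

\subsection{Coherence}

Attach a highest-weight module to each point of a marked family $\CCC$, and let $M$ be their tensor product, graded by total degree. A subscript $i$ on an operator means that it acts on the $i$-th factor. Put $A=\OO(\CCC\setminus P_\bullet)$ and $\g(A)=\g\ot A$. Let $x\ot f\in\g(A)$ act on $M\ot R$ by the sum of its Laurent expansions at the $P_i$. The central terms cancel by the residue theorem, so this is a Lie algebra action. Set
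\[
\WW(\CCC,M)=(M\ot R)\big/\g(A)(M\ot R).
\]
Since $\CCC\setminus P_\bullet$ is affine, the fiber of this module at a closed point $b\in S$ is $\WW(\CCC_b,M)$. For a single curve we put $B(C,M)=\WW(C,M)^*$, and we call its elements \textbf{blocks}. Thus a block is a $\g(A)$-invariant functional on $M$. The action of $\Aut\OO$ identifies the spaces of blocks for different choices of coordinates.

The first lemma is the argument of~\cite{TUY89,Fak12}, which was extended to VOAs in~\cite{DG23}.

\begin{lemma}\label{lm:generation}
The $R$-module $\WW(\CCC,M)$ is generated by the finite-dimensional space $M(0)$. For a single curve, $M(0)$ also surjects onto $M/\g(I)M$, where $I\subset A$ is the ideal of any unmarked point.
\end{lemma}

\begin{proof}
For $d>0$, the space $M(d)$ is spanned by vectors $x(-m)_iv$ with $m\geq1$ and $v\in M(d-m)$. Since $H^1(\CCC,\OO_{\CCC})=0$, some $f\in A$ has principal part $t_i^{-m}$ at $P_i$ and no other pole. For the second assertion, subtract a constant so that $f\in I$. The difference $x(-m)_iv-(x\ot f)v$ has degree at most $d-m$, and we conclude by induction on $d$.
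\end{proof}

The second lemma uses the Knizhnik--Zamolodchikov connection~\cite{KZ84}.

\begin{lemma}\label{lm:smooth}
For a fixed tuple of highest-weight modules, $\dim B(C,M)$ has the same value on all smooth marked curves $C$. We denote this value by $r(M)$.
\end{lemma}

\begin{proof}
Let $R=\C[z_i,(z_i-z_j)^{-1}:i\neq j]$, and let $\CCC=\PP^1_R$ with sections $z=z_i$ and coordinates $t_i=z-z_i$. Up to a change of coordinates, every smooth marked curve is a fiber of $\CCC$. Consider the commuting operators $\nabla_i=\partial_{z_i}+L(-1)_i$ on $M\ot R$. The expansion of $f\in A$ at $P_j$ is obtained by substituting $z=z_j+t_j$. The chain rule and~\eqref{eq:translation} therefore give
\[
[\nabla_i,x\ot f]=x\ot\partial_{z_i}f+(x\ot\partial_zf)_i-(x\ot\partial_zf)_i=x\ot\partial_{z_i}f\in\g(A).
\]
So the $\nabla_i$ define an integrable connection on the finitely generated module $\WW(\CCC,M)$. A coherent sheaf with an integrable connection on a smooth complex variety is locally free~\cite[Proposition 8.8]{Kat70}. Its rank is constant because $\operatorname{Spec}R$ is connected.
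\end{proof}

\subsection{Correlation functions on the projective line}

In this subsection $C$ is smooth. Choose an unmarked point $\infty$ and an affine coordinate $z$ on its complement. Let $z_i=z(P_i)$ and take $t_i=z-z_i$. Let $D$ be the $\C$-algebra generated by the functions $(w-z_i)^{-1}$ of a variable $w$. The next lemma is a form of the Ward identities for currents.

\begin{lemma}\label{lm:rational}
Let $\phi\in B(C,M)$. For all $a\in V^k(\g)$ and $v\in M$ there is a rational function $F_{a,v}\in D$ such that, for every $i$, the Laurent expansion of $F_{a,v}$ in $t=w-z_i$ is $\phi(Y(a,t)_iv)$.
\end{lemma}

\begin{proof}
For $a=\vac$ take the constant $\phi(v)$. It suffices to deduce the assertion for $x(-m)a$, $m\geq1$, from the assertion for $a$. Let
\[
T_j(w)=\sum_{l\geq0}\binom{-m}{l}(z_j-w)^{-m-l}\,x(l)_j
\]
be the action of $x\ot(z-w)^{-m}$ at $P_j$, with $w$ as a parameter. Only finitely many terms act nontrivially on $v$. Hence $\sum_jT_j(w)v$ is a finite sum $\sum_\beta g_\beta(w)v_\beta$ with $g_\beta\in D$ and $v_\beta\in M$.

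Fix $i$, expand in $t=w-z_i$, and compute $\phi(Y(x(-m)a,t)_iv)$ from~\eqref{eq:iterate}. The terms containing $x(l)$ contribute $-\phi(Y(a,t)_iT_i(w)v)$. For the other terms, use the invariance of $\phi$ under $x\ot(z-z_i)^{-m-l}$. It replaces $x(-m-l)_i$ by minus the sum of the actions of this element at the points $P_j$, $j\neq i$. These actions commute with $Y(a,t)_i$, and
\[
\sum_{l\geq0}\binom{-m}{l}(-t)^l(z-z_i)^{-m-l}=(z-w)^{-m}\qquad\text{in }\C\lb t,t_j\rb.
\]
So the other terms contribute $-\sum_{j\neq i}\phi(Y(a,t)_iT_j(w)v)$. The total is the expansion of $-\sum_\beta g_\beta F_{a,v_\beta}\in D$, and this function does not depend on $i$.
\end{proof}

We apply the lemma twice. The first application is what makes sewing possible.

\begin{proposition}\label{prop:descent}
Let $k$ be admissible and let $C$ be a smooth marked curve. Suppose that one point carries a Weyl module, so that $M=M'\ot V^k(\la)$, and that another point carries an $L_k(\g)$-module. Then every block on $M$ factors through $M'\ot\hat L_k(\la)$. All blocks vanish unless $\hat L_k(\la)$ is an $L_k(\g)$-module.
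\end{proposition}

\begin{proof}
Let $\phi$ be a block, $a\in N_k$ and $v\in M$. The expansion of $F_{a,v}$ at the point carrying the $L_k(\g)$-module is zero, so $F_{a,v}=0$. Expanding at the point carrying $V^k(\la)$, we find that $\phi$ vanishes on $M'\ot N_kV^k(\la)$. Now apply Corollary~\ref{cor:arakawa}.
\end{proof}

The second application is the genus-zero case of a comparison explained in~\cite[Section 9.3]{FBZ04}.

\begin{proposition}\label{prop:comparison}
Let $C$ be a smooth marked curve all of whose points carry $L_k(\g)$-modules. Then every block $\phi\in B(C,M)$ is invariant under $\LL_{C\setminus P_\bullet}(L_k(\g))$.
\end{proposition}

\begin{proof}
Let $v\in M$ and let $\sigma$ be as in (V3). Away from $\infty$, write $\sigma=\sum_aa\ot g_a(z)\,dz$, and lift the vectors $a$ to $V^k(\g)$. The rational form $\eta=\sum_ag_a(z)F_{a,v}(z)\,dz$ is regular outside $P_\bullet\cup\{\infty\}$, and $\phi(\sigma v)=\sum_i\Res_{P_i}\eta$. By (V3), the expansion of $\eta$ at $P_i$ is independent of the coordinate. So a different choice of the point $\infty$ produces the same form $\eta$, and $\eta$ is regular outside $P_\bullet$. The residue theorem gives $\phi(\sigma v)=0$.
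\end{proof}

\section{Factorization and smoothing in genus zero}\label{sec:smoothing}

\subsection{Factorization through Weyl modules}

\begin{setting}\label{setting}
Let $C$ be a marked curve carrying highest-weight modules, and let $Q$ be a node. It divides $C$ into two marked curves $C_+$ and $C_-$, and we write $M=M_+\ot M_-$ accordingly. On the component of $C_\pm$ through $Q$, choose an isomorphism $s_\pm$ to $\PP^1$ with $s_\pm(Q)=0$. Regard $Q$ as a further marked point of $C_\pm$ with coordinate $s_\pm$, and put
\[
B_\pm(\la)=B\big(C_\pm,M_\pm\ot V^k(\la)\big),\qquad\la\in P_+.
\]
We view $\psi\in B_+(\la)\ot B_-(\la^*)$ as a functional on $M\ot V^k(\la)\ot V^k(\la^*)$. The tensor $\gamma_0\in L(\la)\ot L(\la^*)$ lies in the bottom degree of the last two factors.
\end{setting}

\begin{proposition}[Factorization]\label{prop:factorization}
In Setting~\ref{setting}, for any $k\neq-h^\vee$, the map
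\[
\bigoplus_{\la\in P_+}B_+(\la)\ot B_-(\la^*)\longrightarrow B(C,M),\qquad\psi\longmapsto\psi(\,\cdot\ot\gamma_0),
\]
is an isomorphism.
\end{proposition}

\begin{proof}
Let $A_\pm$ be the ring of functions on $C_\pm$ with poles only at the original marked points, and let $I_\pm\subset A_\pm$ be the ideal of $Q$. By Lemma~\ref{lm:generation}, $X_\pm=M_\pm/\g(I_\pm)M_\pm$ is a finite-dimensional $\g$-module. Extending functions by zero, we have $A=\C\oplus I_+\oplus I_-$. Weyl's complete reducibility theorem and Schur's lemma now give
\[
B(C,M)=(X_+^*\ot X_-^*)^{\g}\cong\bigoplus_{\la\in P_+}\Hom_\g(L(\la),X_+^*)\ot\Hom_\g(L(\la^*),X_-^*),
\]
where the map from right to left is evaluation on $\gamma_0$. It remains to show that restriction to the bottom degree identifies $B_\pm(\la)$ with $\Hom_\g(L(\la),X_\pm^*)$.

We treat $C_+$ and write $s=s_+$. Since $C_+$ is a tree, $s^{-1}$ extends to a regular function on $C_+\setminus Q$ that is constant on each of the other components. Allowing poles at $Q$ thus enlarges $A_+$ to $A'=A_+\oplus s^{-1}\C[s^{-1}]$. Let $\fa=\g(A')\oplus\C K$ be the central extension defined by the residue at $Q$. It acts on $V^k(\la)$ with $K=k$. By the residue theorem it acts on $M_+$ with $K=-k$, and hence on the full dual $M_+^*$ with $K=k$.

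The subalgebra $\g(A_+)\oplus\C K$ preserves $L(\la)\subset V^k(\la)$, and $\g(A_+)$ acts there by evaluation at $Q$. The $\fa$-module induced from $L(\la)$ maps isomorphically onto $V^k(\la)$, since by the Poincar\'e--Birkhoff--Witt theorem both are $U(s^{-1}\g[s^{-1}])\ot L(\la)$. Frobenius reciprocity gives
\[
B_+(\la)=\Hom_{\fa}(V^k(\la),M_+^*)=\Hom_{\g(A_+)}(L(\la),M_+^*)=\Hom_\g(L(\la),X_+^*).\qedhere
\]
\end{proof}

\subsection{Smoothing}

We need the sewing construction of~\cite[Section 6.2]{TUY89} only for two projective lines, where it is completely explicit.

\begin{theorem}[Smoothing]\label{thm:smoothing}
Let $k$ be admissible. In Setting~\ref{setting}, suppose that $C_+$ and $C_-$ are smooth and that each carries at least one $L_k(\g)$-module. Then $\dim B(C,M)\leq r(M)$.
\end{theorem}

\begin{proof}
\emph{The family.} Choose $s_\pm$ so that its pole is unmarked. A point $P_i\in C_\pm$ is then given by $s_\pm=p_i$ with $p_i\in\C^\times$, and we may take $t_i=s_\pm-p_i$. Let $R\subset\C(\!(\eps)\!)$ be obtained from $\C[\eps]$ by inverting $\eps$ and all $\eps-p_ip_j$ with $P_i\in C_+$ and $P_j\in C_-$. On $\CCC=\PP^1_R$ take two coordinates $s_+$ and $s_-$ related by $s_+s_-=\eps$. The same equations $s_\pm=p_i$ and $t_i=s_\pm-p_i$ make $\CCC$ a marked family with smooth fibers. By Lemmas~\ref{lm:generation} and~\ref{lm:smooth}, $\WW(\CCC,M)$ is finitely generated of generic rank $r(M)$. So the space
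\[
H=\Hom_R\big(\WW(\CCC,M),\C(\!(\eps)\!)\big)
\]
has dimension $r(M)$ over $\C(\!(\eps)\!)$.

It suffices to show that each $\phi\in B(C,M)$ is the constant term of a linear map $\Psi\colon M\to\C\lb\eps\rb$ whose $R$-linear extension belongs to $H$. Indeed, such lifts of linearly independent blocks are linearly independent over $\C(\!(\eps)\!)$: a relation between them can be scaled to have coefficients in $\C\lb\eps\rb$, not all divisible by $\eps$, and then reduced modulo $\eps$.

\emph{The lift.} By Proposition~\ref{prop:factorization} we may assume that $\phi=\psi(\,\cdot\ot\gamma_0)$, where $\psi=\psi_+\ot\psi_-\in B_+(\la)\ot B_-(\la^*)$. Proposition~\ref{prop:descent}, applied to $C_+$ and to $C_-$, shows that $\psi$ descends to $M\ot\hat L_k(\la)\ot\hat L_k(\la^*)$. We can therefore define
\[
\Psi(v)=\psi(v\ot\gamma)=\sum_{d\geq0}\psi(v\ot\gamma_d)\,\eps^d,\qquad v\in M.
\]
The constant term of $\Psi$ is $\phi$.

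\emph{Invariance.} By partial fractions, $\OO(\CCC\setminus P_\bullet)$ is spanned over $R$ by the functions $t_i^{-l}$ with $l\geq0$. Let $f$ be one of them. By symmetry we may assume that $P_i\in C_+$. Then $f$ is a rational function of $s_+$ with complex coefficients, and it has a Taylor series $\sum_{m\geq0}f_ms_+^m$ at $s_+=0$. Let the subscripts $\pm$ denote the actions on $M_\pm$. At the points carrying $M_-$ we substitute $s_+=\eps/s_-$, which gives
\[
(x\ot f)_-v=\sum_{m\geq0}f_m\,\eps^m\,(x\ot s_-^{-m})_-v .
\]
Only modes $x(l)_j$ with $l\geq0$ occur here, so all coefficients of this series lie in one finite-dimensional subspace of $M$. We use in turn the invariance of $\psi_+$ under $x\ot f$, the identity~\eqref{eq:gamma}, and the invariance of $\psi_-$ under $x\ot s_-^{-m}$:
\begin{align*}
\Psi\big((x\ot f)_+v\big)
&=-\sum_{m\geq0}f_m\,\psi\big(v\ot(x(m)\ot1)\gamma\big)\\
&=\sum_{m\geq0}f_m\,\eps^m\,\psi\big(v\ot(1\ot x(-m))\gamma\big)\\
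&=-\sum_{m\geq0}f_m\,\eps^m\,\Psi\big((x\ot s_-^{-m})_-v\big)=-\Psi\big((x\ot f)_-v\big).
\end{align*}
Each power of $\eps$ receives only finitely many contributions in these sums. Thus $\Psi((x\ot f)v)=0$, and $\Psi\in H$.
\end{proof}

\begin{corollary}\label{cor:bound}
Let $k$ be admissible. Let $C$ be a marked curve carrying highest-weight modules, with at least one $L_k(\g)$-module on each component. Then $\dim B(C,M)\leq r(M)$.
\end{corollary}

\begin{proof}
We use induction on the number of nodes, starting from Lemma~\ref{lm:smooth}. Split $C$ at a node as in Setting~\ref{setting}. The curves $C_\pm$, with a Weyl module at $Q$, satisfy the hypothesis and have fewer nodes. Let $C'$ be a union of two projective lines meeting at a node, one carrying $M_+$ and the other $M_-$. Applying Proposition~\ref{prop:factorization} to $C$ and to $C'$, we get
\begin{align*}
\dim B(C,M)&=\sum_{\la}\dim B_+(\la)\cdot\dim B_-(\la^*)\\
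&\leq\sum_{\la}r\big(M_+\ot V^k(\la)\big)\cdot r\big(M_-\ot V^k(\la^*)\big)=\dim B(C',M).
\end{align*}
The last number is at most $r(M)$ by Theorem~\ref{thm:smoothing}.
\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}[Main theorem]\label{thm:main}
Let $k$ be admissible, $n\geq3$, and $M^1,\dots,M^n\in\OO_{k,\Ord}$. Then $\VV=\VV_{0,n}(L_k(\g),M^\bullet)$ is a coherent, locally free, globally generated sheaf on $\Mbar_{0,n}$, and its dual is a vector bundle.
\end{theorem}

\begin{proof}
By additivity we may assume that the $M^i$ are simple. Take $\CCC\to S$ and $M$ as in (V1). Every marked point carries a highest-weight $L_k(\g)$-module. By (V2) there is a surjection
\begin{equation}\label{eq:surjection}
\WW(\CCC,M)\twoheadrightarrow\VV|_S .
\end{equation}
Lemma~\ref{lm:generation} shows that $\VV|_S$ is generated by $M(0)=M^\bullet(0)\ot\vac\ot\dots\ot\vac$. By (V1), this finite-dimensional space comes from global sections of $\VV$. So $\VV$ is coherent and globally generated.

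For every closed point $b\in S$, \eqref{eq:surjection} and Corollary~\ref{cor:bound} give
\[
\dim\VV|_b\ \leq\ \dim B(\CCC_b,M)\ \leq\ r(M).
\]
If $\CCC_b$ is smooth, the first inequality is an equality by Proposition~\ref{prop:comparison}, and the second by Lemma~\ref{lm:smooth}. Such points are dense in $S$. The fiber dimension of a coherent sheaf is upper semicontinuous, so it equals $r(M)$ on all of $S$. A coherent sheaf of constant fiber dimension on a variety is locally free~\cite[Exercise II.5.8]{Har77}. Hence $\VV$ is locally free, and so is its dual.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Ranks}

The last proof shows that the two sides of~\eqref{eq:surjection} are locally free of the same rank. So~\eqref{eq:surjection} is an isomorphism, also over nodal curves. Divide the modules into two groups $M_\pm$ of sizes $n_\pm\geq2$, and apply Propositions~\ref{prop:factorization} and~\ref{prop:descent} to a corresponding curve with one node. This gives
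\begin{multline*}
\rk\VV_{0,n}(L_k(\g),M^\bullet)\\
=\sum_\la\rk\VV_{0,n_++1}\big(L_k(\g),M_+\ot\hat L_k(\la)\big)\cdot\rk\VV_{0,n_-+1}\big(L_k(\g),M_-\ot\hat L_k(\la^*)\big),
\end{multline*}
where $\la$ runs over the weights in $P_+$ for which $\hat L_k(\la)$ and $\hat L_k(\la^*)$ are $L_k(\g)$-modules. Iterating this recursion recovers the rank formula of~\cite{AL26a}.

\subsection{Beyond admissible levels}

The proof uses neither the list of simple $L_k(\g)$-modules nor its finiteness. For finite direct sums of simple ordinary modules, Theorem~\ref{thm:main} therefore holds at every rational level $k\neq-h^\vee$ at which the conclusion of Corollary~\ref{cor:arakawa} holds. Rationality of $k$ serves only to define $\VV$ on $\Mbar_{0,n}$ as in Section~\ref{subsec:sheaves}.

By~\cite[Theorem 1.2]{AKMPP20}, the category of $\g$-locally finite $L_k(\g)$-modules in the category $\OO$ is semisimple when $k\notin\Z_{\geq0}$ is a collapsing level, that is, when the simple minimal $W$-algebra equals its affine vertex subalgebra. The proof of Corollary~\ref{cor:arakawa} then applies without change. So simple ordinary modules at these levels also define globally generated vector bundles on $\Mbar_{0,n}$. Non-admissible examples are $L_{-1}(\mathfrak{sl}_N)$ for $N\geq3$, $L_{-3}(E_6)$, $L_{-4}(E_7)$ and $L_{-6}(E_8)$.

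\subsection{Higher genus}

Proposition~\ref{prop:factorization} depends on the finite-dimensionality of $X_\pm$, and thus on the node being separating and the genus being zero. Our argument does not address non-separating nodes, and it does not replace the genus-one results of~\cite{AL26b}.

\end{document}
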